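# A short proof of the Liouville theorem for subcritical Hénon–Hardy equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai and Qin proved that $(-\Delta)^{\alpha/2}u=|x|^au^p$ has no nontrivial nonnegative entire solution in the full subcritical range. We give a short, self-contained proof. Subcriticality makes a quantity $D$, which measures the failure of $|x|^{(n-\alpha)/2}u$ to increase along rays, satisfy $D\le CD^{1+\varepsilon}$. By continuity $D=0$, and the theorem follows in a few lines. The nonlinear part of the proof uses only continuity of $u$, Hölder's inequality and the intermediate value theorem.

## 1. Introduction

Throughout,
$$0<\alpha<n,\qquad a>-\alpha,\qquad 0<p<\frac{n+\alpha+2a}{n-\alpha}.$$
We put
$$\beta=\frac{n-\alpha}{2},\qquad \delta=\alpha+a-\beta(p-1).$$
The upper bound on $p$ says exactly that $\delta>0$. We write $L=(-\Delta)^{\alpha/2}$, and $\Phi(x)=c_0|x|^{\alpha-n}$, with $c_0>0$, for its fundamental solution. For $\alpha<2$,
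$$Lu(x)=C_{n,\alpha}\,\mathrm{P.V.}\!\int\frac{u(x)-u(y)}{|x-y|^{n+\alpha}}\,dy .$$

**Theorem A.** *Let $u\in C(\mathbb R^n)$ be nonnegative and satisfy $Lu=|x|^au^p$ in $\mathbb R^n\setminus\{0\}$. Assume one of the following:*

1. *$\alpha<2$, $u\in C^{1,1}_{\rm loc}(\mathbb R^n\setminus\{0\})$ and $\int u\,(1+|x|)^{-n-\alpha}dx<\infty$;*
2. *$\alpha=2$ and $u\in C^2(\mathbb R^n\setminus\{0\})$;*
3. *$\alpha\ge4$ is an even integer, $u\in C^{\alpha}(\mathbb R^n\setminus\{0\})$ and $p>1$.*

*Then $u\equiv0$.*

**Theorem B.** *Let $\alpha\in(0,n)$ be arbitrary. If $u\in C(\mathbb R^n)$ is nonnegative and*
$$u(x)=\int_{\mathbb R^n}\Phi(x-y)\,|y|^au(y)^p\,dy\qquad(x\in\mathbb R^n),\tag{1}$$
*then $u\equiv0$.*

Cases 1 and 2 of Theorem A give the main theorem of Dai and Qin [DQ, Theorem 1.2] at full strength. Case 3 contains their Theorem 1.8, and Theorem B contains their Theorem 1.6. The condition $p>1$ cannot be dropped in case 3, since $\Delta^2e^{x_1}=e^{x_1}$.

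### Previous results and proofs

For $\alpha=2$, $a=0$ and $p>1$, Theorem A is due to Gidas and Spruck [GS], with a simpler proof by Chen and Li [CL]. For $\alpha=2$, $a>-2$ and $p>1$, it is due to Reichel and Zou [RZ]; see also Guo and Wan [GW]. García-Melián [GM] gave a short proof of that case, using moving planes on a cylinder and a Liouville theorem for stable solutions.

The fractional and polyharmonic cases are in [DQ]. Barrios and Quaas [BQ] also treat the fractional case, by moving spheres. Ngô and Ye [NY] obtained case 3 for all $a>-\alpha$. Higher fractional orders are treated by Cao, Dai and Qin [CDQ] and by Yang [Y].

In 2026 the Hénon–Lane–Emden conjecture for systems was proved in [O], and fractional and polyharmonic versions followed [MW, LLZ, Le]. These results specialize to the scalar equation. Their proofs address a much harder problem, and require a localized Pohozaev identity and a comparison of level-set intervals.

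The simplest earlier proofs that I know for the whole range of Theorem A use moving or scaling spheres. In [DQ], once (1) is established, the steps are:

1. bound $u$ from below at infinity;
2. start the spheres, using a narrow region principle or the Hardy–Littlewood–Sobolev inequality;
3. prove a strict comparison at a supposed limiting radius, uniformly near the origin;
4. move the sphere further, using the tool of step 2 again;
5. exclude Kelvin symmetry at the limiting radius;
6. iterate lower bounds until they contradict (1).

### What is new

Theorems A and B are known; the contribution is the proof. Steps 1–5 are replaced by one superlinear inequality, (4) below, and step 6 by a single evaluation of (1).

When the nonlinearity is compared at two reflected points, subcriticality supplies a favourable factor. The comparison estimates of [DQ] discard this factor. They are therefore linear, and are useful only where their constant is small, which is why narrow regions are needed. We keep the factor and gain a power, after which the size of the constant is irrelevant. I have not found this observation in the literature.

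The other ingredients are classical. Reflection in Emden–Fowler variables appears in [BM, GM], and reflection identities for integral equations in [CLO, Li]. Estimating $\min_{B_R}u$ is standard for supersolutions; see [AS]. The passage from $D\le CD^{1+\varepsilon}$ to $D=0$ is the usual continuity argument from evolution equations.

Sections 2 and 3 prove Theorem B. Section 4 deduces Theorem A. That reduction is known, but we prove it in full, so that no cited result is needed. Section 5 shows that the same lemma applies on the half-space.

## 2. The monotonicity lemma

Let $\Sigma$ be a closed subset of $S^{n-1}$, with surface measure (counting measure if $n=1$). For Theorems A and B only $\Sigma=S^{n-1}$ is needed. Let $K:\mathbb R\times\Sigma\times\Sigma\to[0,\infty]$ be a Borel function such that:

- **(K1)** $K(t,\theta,\omega)$ is even in $t$ and nonincreasing in $|t|$;
- **(K2)** $\sup_\theta\|K(\cdot,\theta,\cdot)\|_{L^q(\mathbb R\times\Sigma)}<\infty$ for some $q\in(1,\infty)$.

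**Lemma.** *Let $p>1$ and $\delta>0$. Let $v\ge0$ be continuous on $\mathbb R\times\Sigma$, tend to $0$ uniformly as $t\to-\infty$, and satisfy*
$$v(t,\theta)=\int_{\mathbb R}\int_\Sigma K(t-s,\theta,\omega)\,F(s,\omega)\,d\omega\,ds,\qquad F(s,\omega)=e^{\delta s}v(s,\omega)^p.\tag{2}$$
*Then $v$ is nondecreasing in $t$.*

*Proof.* Let $D(\lambda)$ be the largest drop of $v$ across an interval with midpoint at most $\lambda$:
$$D(\lambda)=\sup\{v(s,\theta)-v(t,\theta):\ \theta\in\Sigma,\ s\le t,\ s+t\le2\lambda\}.\tag{3}$$
We must show that $D\equiv0$.

Every pair $(s,t)$ in (3) has $s\le\lambda$. So $0\le D(\lambda)\le\sup_{(-\infty,\lambda]\times\Sigma}v<\infty$, and $D(\lambda)\to0$ as $\lambda\to-\infty$. If $h>0$ and $(s,t)$ is admissible for $\lambda+h$, then $(s-2h,t)$ is admissible for $\lambda$. Hence
$$0\le D(\lambda+h)-D(\lambda)\le\sup_{s\le\lambda+h,\ \theta\in\Sigma}|v(s,\theta)-v(s-2h,\theta)|.$$
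Since $v$ is uniformly continuous on each set $(-\infty,\Lambda]\times\Sigma$, the function $D$ is continuous.

Fix $\Lambda\in\mathbb R$ and $0<\varepsilon<\min\{p-1,\,1/q'\}$, where $q'=q/(q-1)$. We claim that there is $C>0$ such that
$$D(\lambda)\le C\,D(\lambda)^{1+\varepsilon}\qquad\text{for all }\lambda\le\Lambda.\tag{4}$$
This proves the lemma. Indeed, by (4), $D$ takes no value in $(0,C^{-1/\varepsilon})$ on $(-\infty,\Lambda]$. It is continuous and tends to $0$ at $-\infty$, so it vanishes on this half-line, and $\Lambda$ is arbitrary.

To prove (4), write $D=D(\lambda)$ and $M=\sup_{(-\infty,\Lambda]\times\Sigma}v$. For $\mu\le\lambda$, $\sigma>0$ and $\omega\in\Sigma$, put
$$A=v(\mu-\sigma,\omega),\qquad B=v(\mu+\sigma,\omega),\qquad \kappa=e^{-2\delta\sigma/p}<1 .$$
Then $A\le M$, $A-B\le D$, and
$$F(\mu-\sigma,\omega)-F(\mu+\sigma,\omega)=e^{\delta(\mu-\sigma)}\big(A^p-(B/\kappa)^p\big).$$
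If this is positive, then $B<\kappa A$, and so $(1-\kappa)A\le A-B\le D$. This is the key point: $D$ controls $A$ itself, and not only $A-B$. In that case
$$A^p-(B/\kappa)^p\le A^p-B^p\le pA^{p-1}D\le pM^{p-1-\varepsilon}\Big(\frac{D}{1-\kappa}\Big)^{\varepsilon}D .$$
So in all cases, with $C_1=pM^{p-1-\varepsilon}e^{\delta\Lambda}$,
$$F(\mu-\sigma,\omega)-F(\mu+\sigma,\omega)\le C_1D^{1+\varepsilon}w(\sigma),\qquad w(\sigma)=\frac{e^{-\delta\sigma}}{(1-e^{-2\delta\sigma/p})^{\varepsilon}}.\tag{5}$$
The function $w$ is $O(\sigma^{-\varepsilon})$ at $0$ and decays exponentially. Since $\varepsilon q'<1$, it lies in $L^{q'}(0,\infty)$.

Every pair in (3) has the form $(\mu-r,\mu+r)$ with $\mu\le\lambda$ and $r\ge0$. Split the convergent integral (2) at $s=\mu$, and substitute $s=\mu\mp\sigma$. Omitting the arguments $\theta,\omega$ on the right, we get
$$v(\mu-r,\theta)-v(\mu+r,\theta)=\int_0^\infty\!\!\int_\Sigma\big[K(r-\sigma)-K(r+\sigma)\big]\big[F(\mu-\sigma)-F(\mu+\sigma)\big]\,d\omega\,d\sigma .$$
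By (K1), the first bracket lies between $0$ and $K(r-\sigma)$. By (5) and Hölder's inequality, the integral is therefore at most
$$C_1D^{1+\varepsilon}\,\|K(\cdot,\theta,\cdot)\|_{L^q(\mathbb R\times\Sigma)}\,\|w\|_{L^{q'}((0,\infty)\times\Sigma)}.$$
Taking the supremum over $\mu,r,\theta$ and using (K2) gives (4). ∎

## 3. Proof of Theorem B

Suppose $u\not\equiv0$. Then $u>0$ everywhere, by (1). Let $m(R)=\min_{|x|\le R}u>0$. Restricting the integral in (1) to $|y|\le R$, and using $|x-y|\le 2R$, gives $m(R)\ge cR^{\alpha+a}m(R)^p$. That is,
$$R^{\alpha+a}\,m(R)^{p-1}\le C\qquad\text{for all }R>0.\tag{6}$$

If $p\le1$, then $m(R)^{p-1}\ge u(0)^{p-1}$, and (6) fails for large $R$.

Let $p>1$. Put $x=e^t\theta$ and $y=e^s\omega$ with $\theta,\omega\in S^{n-1}$, and define
$$v(t,\theta)=e^{\beta t}u(e^t\theta),\qquad \rho(t,\theta,\omega)=4\sinh^2(t/2)+|\theta-\omega|^2 .$$
We have $|x-y|^2=e^{t+s}\rho(t-s,\theta,\omega)$, $dy=e^{ns}\,d\omega\,ds$ and $n+a-(p+1)\beta=\delta$. So (1) becomes (2), with $K=c_0\rho^{-\beta}$.

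Condition (K1) is clear. The kernel decays exponentially in $|t|$, and
$$K\le c_0\,(t^2+|\theta-\omega|^2)^{-(n-\alpha)/2}$$
on the $n$-dimensional cylinder $\mathbb R\times S^{n-1}$. So (K2) holds for $1<q<n/(n-\alpha)$. Finally, $v\to0$ uniformly as $t\to-\infty$, because $u$ is bounded near $0$.

By the Lemma, $R^\beta u(Rx)\ge u(x)$ for all $R\ge1$ and all $x$ (trivially for $x=0$). Hence $m(R)\ge R^{-\beta}m(1)$, and (6) gives
$$R^{\delta}\,m(1)^{p-1}\le C\qquad\text{for all }R\ge1 .$$
This is impossible, since $\delta>0$. ∎

## 4. Proof of Theorem A

Let $f=|x|^au^p$. By Theorem B, it suffices to show that $u=\Phi*f$. We truncate the fundamental solution, in the spirit of [S] and [CDM]. In case 3 we also use the test function estimate of [MP], as in [NY].

Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$.

**Step 1: the weak form.** We have
$$\int u\,L\varphi=\int f\varphi\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^n).\tag{7}$$
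If $\varphi$ vanishes near $0$, this is integration by parts. (For $\alpha<2$, use the symmetry of the truncated kernels in the principal value, and dominated convergence.)

For general $\varphi$, apply this to $\varphi-\varphi_r$, where $\varphi_r=\varphi\,\eta(\cdot/r)$ and $0<r<1$. By scaling,
$$|L\varphi_r(x)|\le Cr^{-\alpha}(1+|x|/r)^{-n-\alpha},$$
and $L\varphi_r$ is supported in $B_{2r}$ when $\alpha$ is even. So $\int u\,L\varphi_r=O(r^{n-\alpha})$. Also $\int f\varphi_r=O(r^{n+a})$. Letting $r\to0$ gives (7).

**Step 2: truncating $\Phi$.** Choose a smooth concave function $\chi$ on $[0,\infty)$ with $\chi(s)=s$ for $s\le1$ and $\chi$ constant for $s\ge2$. Set
$$\Gamma=\chi(\Phi),\qquad \Psi=\Phi-\Gamma,\qquad \gamma=L\Gamma .$$
Then $\Gamma$ is smooth on $\mathbb R^n$, constant near $0$, and equal to $\Phi$ near infinity. Thus $\gamma$ is continuous, $\Psi$ has compact support, and $0\le\Psi\le\Phi$. We need two facts.

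**(a)** If $\alpha$ is even, $\gamma$ has compact support in $\mathbb R^n\setminus\{0\}$. If $\alpha=2$, then $\gamma=-\chi''(\Phi)|\nabla\Phi|^2\ge0$.

**(b)** If $\alpha<2$, then $\gamma$ lies between two positive multiples of $(1+|x|)^{-n-\alpha}$.

Fact (a) is immediate. For (b), let $x\ne0$. Concavity gives
$$\Gamma(x)-\Gamma(y)\ge\chi'(\Phi(x))\,\big(\Phi(x)-\Phi(y)\big).$$
The inequality is strict on a nonempty open set of $y$, because $\chi$ is not affine. So $\gamma(x)>\chi'(\Phi(x))L\Phi(x)=0$. Also $\gamma(0)>0$, because $\Gamma$ is nonconstant and maximal at $0$. Finally, outside the support of $\Psi$,
$$\gamma(x)=-L\Psi(x)=C_{n,\alpha}\int\Psi(y)\,|x-y|^{-n-\alpha}\,dy,$$
which is comparable to $|x|^{-n-\alpha}$ for large $|x|$. This proves (b).

Now put $\Psi_R=R^{\alpha-n}\Psi(\cdot/R)$ and $\gamma_R=R^{-n}\gamma(\cdot/R)$. For $\varphi\in C_c^\infty(\mathbb R^n)$, we have $\Psi_R*\varphi\in C_c^\infty(\mathbb R^n)$ and $L(\Psi_R*\varphi)=\varphi-\gamma_R*\varphi$. Using $\Psi_R*\varphi$ as the test function in (7) gives
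$$u=\Psi_R*f+\gamma_R*u.\tag{8}$$
This holds at every point, because all three terms are continuous. For $\Psi_R*f$, note that $\Psi_R\in L^q$ for $1<q<n/(n-\alpha)$, while $f\in L^{q'}_{\rm loc}$ for $q$ close to $n/(n-\alpha)$, since $a>-\alpha$.

As $R\to\infty$, $\Psi_R=\Phi-R^{\alpha-n}\Gamma(\cdot/R)\to\Phi$ pointwise, and $0\le\Psi_R\le\Phi$. By Fatou's lemma, $\Psi_R*f\to\Phi*f$ pointwise. It remains to show that $\gamma_R*u(x)\to0$ for each $x$.

**Step 3: the remainder in cases 1 and 2.** Here $\gamma\ge0$, so (8) gives $\gamma_R*u\le u$ and $\Phi*f\le u$. Evaluating the latter at $0$ shows that $\int|y|^{\alpha+a-n}u^p\,dy<\infty$. This forces $\inf u=0$.

For any point $z$ and any $R>|x-z|$, we have
$$0\le\gamma_R*u(x)\le Cu(z),$$
with $C$ independent of $x,z,R$. If $\alpha<2$, this holds because $\gamma_R(x-y)\le C\gamma_R(z-y)$ by (b). If $\alpha=2$, then by (a), $\gamma_R*u(x)$ is at most a constant times the mean of $u$ over a ball $B_{CR}(z)$. That mean is at most $u(z)$, since $u$ is superharmonic by (7).

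Hence $\limsup_{R\to\infty}\gamma_R*u(x)\le C\inf u=0$.

**Step 4: the remainder in case 3.** Take $\varphi=\eta(\cdot/R)^k$ in (7), with an integer $k\ge\alpha p/(p-1)$. Then $|L\varphi|\le CR^{-\alpha}\varphi^{1/p}$, and $L\varphi$ is supported in $\{R\le|y|\le2R\}$. By Hölder's inequality, the finite quantity $J=R^{-n-a}\int f\varphi$ satisfies
$$J\le CR^{-\alpha-a}\,R^{-n}\int_{R\le|y|\le2R}u\,\varphi^{1/p}\le CR^{-\alpha-a}J^{1/p}.$$
Since $p>1$ and $\alpha+a>0$, it follows that
$$R^{-n-a}\int_{B_R}|y|^au^p\le J\to0\qquad(R\to\infty).$$
So for any fixed $0<r_1<r_2$, the mean of $u^p$ over $\{r_1R\le|y|\le r_2R\}$ tends to $0$, and so does the mean of $u$. By (a), $\gamma_R*u(x)\to0$.

In all cases $u=\Phi*f$, and Theorem B gives $u\equiv0$. ∎

## 5. The half-space

The Lemma does not require $v$ to be positive, so it applies unchanged when $u$ vanishes on a boundary. Let $H=\{x_n>0\}$.

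**Theorem C.** *Assume in addition that $p\ge1$, and let $b>-\alpha/n$. Let $g:[0,\infty)\to[0,\infty)$ be bounded, nondecreasing, and positive on $(0,\infty)$. If $u\in C(\overline H)$ is nonnegative and*
$$u(x)=\int_H\frac{1}{|x-y|^{n-\alpha}}\;g\Big(\frac{4x_ny_n}{|x-y|^2}\Big)\,|y|^{a-b}\,y_n^{\,b}\,u(y)^p\,dy\qquad(x\in\overline H),$$
*then $u\equiv0$.*

*Proof.* Otherwise $u>0$ in $H$. Let $Q$ be the closed unit ball centred at $2e_n$, and let $m(R)=\min_{RQ}u$. For $x,y\in RQ$ we have $|x-y|\le 2R$, $4x_ny_n\ge|x-y|^2$ and $R\le y_n\le|y|\le3R$. Integrating over $RQ$ therefore gives (6). This excludes $p=1$.

For $p>1$, the substitution of Section 3 gives (2) on the closed upper hemisphere $\Sigma$, with
$$K=\rho^{-\beta}\,g(4\theta_n\omega_n/\rho)\,\omega_n^{\,b}.$$
This is nonincreasing in $\rho$, so (K1) holds. If $b\ge0$, (K2) holds as before.

If $b<0$, then $(n-\alpha)/n+|b|<1$. So we can choose $q_1,q_2$ with
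$$\frac1{q_1}>\frac{n-\alpha}{n},\qquad \frac1{q_2}>|b|,\qquad \frac1q:=\frac1{q_1}+\frac1{q_2}<1 .$$
On $\{|t|\le1\}$, apply Hölder's inequality to $\rho^{-\beta}\in L^{q_1}$ and $\omega_n^b\in L^{q_2}$. On $\{|t|\ge1\}$, use $K\le Ce^{-\beta|t|}\omega_n^b$. This gives (K2).

The Lemma now yields $m(R)\ge R^{-\beta}m(1)$ for $R\ge1$, which contradicts (6). ∎

Taking $\alpha$ even, $b=a$ and $g(z)=c\,(1-(1+z)^{-\beta})$ gives [DQ, Theorem 1.14], for the Navier kernel.

Taking $\alpha\le2$, $b=0$ and $g(z)=c\int_0^z s^{\alpha/2-1}(1+s)^{-n/2}ds$ gives the integral form of [DQ, Theorem 1.12], for the Dirichlet kernel. We do not reprove the Green representation that reduces the Dirichlet problem to this form. Nor do we treat the further results of [DQ] on bounded domains and general nonlinearities.
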